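\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathsf{TT}}
\newcommand{\CTT}{\mathsf{CTT}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\Th}{Th}

\title[Ramsey's theorem for pairs over trees]{Ramsey's Theorem for Pairs
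over Trees and Weak K\"onig's Lemma:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\TT^2_k$ be Ramsey's theorem for $k$-colorings of pairs of compatible
nodes of the binary tree. Chong, Li, Liu and Yang proved that over $\RCA$ it
does not imply weak weak K\"onig's lemma, and so does not imply $\WKL$. We
give a short, self-contained proof of their theorem. A compactness argument
attaches a suitable ultrafilter to each node, and a single Mathias-style
construction then produces the solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\geq 1$. Ramsey's theorem $\RT^n_k$ provides, for any assignment of
$k$ colors to the $n$-element sets of natural numbers, an infinite set on
which only one color occurs. In reverse mathematics the delicate case is
$n=2$. Seetapun \cite{SS} showed that $\RT^2_2$ does not imply $\ACA$ over
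the base system $\RCA$. Liu showed that it does not imply $\WKL$
\cite{Liu12}, and later that it does not imply weak weak K\"onig's lemma
$\WWKL$ either \cite{Liu15}.

The tree theorem $\TT^n_k$ of Chubb, Hirst and McNicholl \cite{CHM} concerns
$k$-colorings of the $n$-element chains of $2^{<\omega}$, and asks for a
homogeneous subset isomorphic to $2^{<\omega}$. The principle $\TT^2_2$ is
strictly stronger than $\RT^2_2$ (Patey \cite{Patey}) and strictly weaker
than $\ACA$ (Dzhafarov and Patey \cite{DP}), and it does not imply
$\Sigma^0_2$-induction (Le Hou\'erou and Patey \cite{LHP}). Its relation to
weak K\"onig's lemma was determined by Chong, Li, Liu and Yang.

\begin{theorem}[Main Theorem, \cite{CLLY}]\label{main}
There is an $\omega$-model of $\RCA$ in which $\TT^2_k$ holds for every $k$
and $\WWKL$ fails. In particular, $\RCA+\TT^2_k$ proves neither $\WWKL$ nor
$\WKL$.
\end{theorem}

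Here $\WWKL$, due to Yu and Simpson \cite{YS}, is weak K\"onig's lemma for
those trees which contain at least a fixed positive fraction of every level
of $2^{<\omega}$.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{CLLY}. Refining a decomposition from \cite{DHL}, it breaks $\TT^2_k$
into a weakly cohesive principle, a tree-split principle and a stable
principle, each with its own forcing argument. The stable principle takes
two rounds. Hierarchies of finite trees reduce it to a statement about
$\Pi^0_1$-classes of colorings, which is then proved by forcing with families
of preconditions and two types of extension.

The proof below uses no decomposition. In Section \ref{sec:systems} we attach
an ultrafilter to each node, so that a maximal set of $\Sigma^0_1$ largeness
statements holds. This is done before any coloring is considered. In Section
\ref{sec:separating} the ultrafilters select one color, and we build one tree
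in that color. The reservoirs of the construction may have any complexity, so
no auxiliary avoidance theorem is needed to control them. In particular,
Liu's theorems are not assumed. Besides elementary computability theory, we
use only Zorn's lemma and the compactness of products of Stone spaces. The
strong avoidance theorems of \cite{CLLY} come out of the same construction
(Corollary \ref{avoidance}).

Several ingredients are borrowed. Bounded enumerations, and the effective
search in Lemma \ref{search}, are due to Liu \cite{Liu12,Liu15}. Controlling
reservoirs by $\Sigma^0_1$ largeness is the method of Monin and Patey
\cite{MP1,MP2}, who use it in \cite{MP2} to reprove Liu's pigeonhole basis
theorems for PA degrees and random sets. Our maximal choice corresponds to
their minimal largeness classes. Our sets of pairs and their smoothing play
the roles of the tree-splits and refinements of \cite{CLLY}. Lemma
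\ref{baire} is a form of the classical construction of submaximal topologies,
which goes back to Hewitt \cite{Hewitt}. The color is selected as in the
usual ultrafilter proof of Ramsey's theorem.

\section{Preliminaries}

\subsection{Notation and terminology}

Elements of $2^{<\omega}$ are called \emph{nodes}. We write $\preceq$ for the
initial segment relation, $\varepsilon$ for the empty node, $2^n$ for the set
of nodes of length $n$, and $[\rho]=\{\tau:\tau\succeq\rho\}$. A \emph{chain}
is a set of pairwise compatible nodes. Tuples
$\vec\rho=(\rho_0,\dots,\rho_m)$ of nodes are finite and nonempty. We put
$[\vec\rho]=\bigcup_j[\rho_j]$, and write $\vec\tau\succeq\vec\rho$ if the
tuples have equal length and $\tau_j\succeq\rho_j$ for all $j$.

A set $X$ of nodes is \emph{open} if $[\tau]\subseteq X$ for all $\tau\in X$.
It is \emph{dense above} $\sigma$ if it meets $[\tau]$ for all
$\tau\succeq\sigma$, \emph{dense} if it is dense above $\varepsilon$, and
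\emph{nowhere dense} if it is dense above no node. It is \emph{branching} if
it is nonempty and each of its nodes has two incompatible extensions in $X$.
It is a \emph{perfect tree} if $(X,\preceq)\cong(2^{<\omega},\preceq)$.

A \emph{coloring} $C:[2^{<\omega}]^2\to k$ gives a value $C(\sigma,\tau)<k$
to each pair $\sigma\prec\tau$. Thus $\TT^2_k$ says that every such $C$ is
constant on the pairs from some perfect tree. Ultrafilters are allowed to be
principal. For background on $\omega$-models, see \cite{Simpson}.

\subsection{The main result}

\begin{definition}[Liu \cite{Liu15}]
Let $S\subseteq 2^{<\omega}$. An \emph{$l$-enumeration} of $S$ is a function
$g$ such that $g(n)\subseteq 2^n$, $|g(n)|\leq l$ and
$g(n)\cap S\neq\emptyset$ for all $n$. It is also called a \emph{bounded
enumeration} of $S$ when the value of $l$ does not matter.
\end{definition}

\begin{definition}
A set $G$ of nodes is \emph{limit homogeneous} for $C$, with color $i$, if
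for each $\sigma\in G$ we have $C(\sigma,\tau)=i$ for all but finitely many
$\tau\succ\sigma$ in $G$.
\end{definition}

We shall deduce Theorem \ref{main} from the following statement, in which the
coloring need not be computable from $D$.

\begin{theorem}\label{limit}
Suppose that $D\subseteq\omega$ computes no bounded enumeration of
$S\subseteq 2^{<\omega}$. Then every coloring $C:[2^{<\omega}]^2\to k$ has a
branching, limit homogeneous set $G$ such that $D\oplus G$ computes no
bounded enumeration of $S$.
\end{theorem}

Such $D$ and $S$ are fixed until the proof of Theorem \ref{limit} is
complete.

\section{Systems of Ultrafilters}\label{sec:systems}

The aim of this section is Proposition \ref{key}, which supplies the
ultrafilters that guide the construction of $G$.

\subsection{Systems and tests}

Put
\[
\Omega=\{(\sigma,\tau):\sigma\preceq\tau\},\qquad
\Omega_\rho=\{(\sigma,\tau)\in\Omega:\rho\preceq\sigma\}.
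\]
Our reservoirs will be subsets $Y$ of $\Omega$. One may read
$(\sigma,\tau)\in Y$ as permission to use the node $\sigma$ on a branch that
goes on through $\tau$. The \emph{sections} of $Y$ are the sets
$Y(\sigma)=\{\tau:(\sigma,\tau)\in Y\}$, and $Y$ is \emph{open} if all its
sections are.

We say that $Y$ \emph{admits} a finite set $E$ of nodes if for every nonempty
chain $a\subseteq E$ there is a $\tau$ with $a\times\{\tau\}\subseteq Y$.
This is a $\Sigma^0_1$ property, and it is preserved when $Y$ grows or $E$
shrinks. We say that $Y$ \emph{omits} a family $\cE$ of finite sets of nodes
if it admits no member of $\cE$.

\begin{definition}
A \emph{system} is a family $u=(u_\rho)_{\rho\in2^{<\omega}}$ of ultrafilters
on $\Omega$ with $\Omega_\rho\in u_\rho$ for all $\rho$. For a tuple
$\vec\rho$, let $u_{\vec\rho}$ be the filter $\bigcap_j u_{\rho_j}$. We write
\begin{itemize}
\item $u\models(\vec\rho,\cE)$ if no $Y\in u_{\vec\rho}$ omits $\cE$;
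\item $u\models^*(\vec\rho,\cE)$ if $u\models(\vec\tau,\cE)$ for all
$\vec\tau\succeq\vec\rho$.
\end{itemize}
A set $Y\subseteq\Omega$ is \emph{large above} $\rho$ (for $u$) if
$Y\in u_\tau$ for all $\tau\succeq\rho$.
\end{definition}

The sets large above $\rho$ form a filter containing $\Omega_\rho$, and they
are large above every extension of $\rho$.

The systems form a nonempty compact space, namely the product over $\rho$ of
the Stone spaces of ultrafilters on $\Omega_\rho$. Each set
$\{u:Y\notin u_{\vec\rho}\}$ is clopen. Hence $u\models(\vec\rho,\cE)$ and
$u\models^*(\vec\rho,\cE)$ are closed conditions on $u$.

\begin{definition}
A system $u$ is \emph{smooth} if the following hold for all
$Y\subseteq\Omega$.
\begin{enumerate}
\item[(S1)] If $Y\in u_\rho$, then $Y$ is large above some $\tau\succeq\rho$.
\item[(S2)] There is an open $Z\subseteq\Omega$ which belongs to the same
ultrafilters $u_\rho$ as $Y$ and admits only sets that $Y$ admits.
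\item[(S3)] If $Y$ is open and each $Y(\sigma)$ is dense above $\sigma$, then
$Y\in u_\rho$ for all $\rho$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{test} with bound $l\in\omega$ is a uniformly $D$-c.e.\ array
$\cW=(\cW_{n,V})$ of families of finite sets of nodes, indexed by the pairs
$(n,V)$ with $V\subseteq 2^n$ and $|V|\leq l$. We put
\[
\cW_n=\bigcup_V\cW_{n,V},\qquad
\cW_\err=\bigcup_n\ \bigcup_{V\cap S=\emptyset}\cW_{n,V}.
\]
\end{definition}

In the application, $\cW_{n,V}$ consists of the finite extensions that make a
given functional output $V$ on input $n$. So $\cW_n$ expresses convergence at
$n$, and $\cW_\err$ expresses an error in enumerating $S$.

\begin{proposition}\label{key}
There is a smooth system $u$ such that, for every test $\cW$ and tuple
$\vec\rho$, if $u\models^*(\vec\rho,\cW_n)$ for all $n$, then
$u\models(\vec\rho,\cW_\err)$.
\end{proposition}

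The proof uses two operations on systems. One makes a system smooth (Lemma
\ref{smooth}), and the other turns convergence into error (Lemma
\ref{search}).

\subsection{Smoothing}

\begin{lemma}\label{baire}
There are ultrafilters $w_\tau$ on $2^{<\omega}$, one for each node $\tau$,
such that
\begin{enumerate}
\item[(i)] $w_\tau$ contains $[\tau]$ and contains no nowhere dense set;
\item[(ii)] for every $X\subseteq2^{<\omega}$ there is an open set $X^\circ$
which belongs to the same ultrafilters $w_\tau$ as $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zorn's lemma, let $\cH$ be maximal among the filters on $2^{<\omega}$ all
of whose members are dense. Let $w_\tau$ be any ultrafilter extending
$\cH\cup\{[\tau]\}$, and define the open set
\[
X^\circ=\{\tau: H\cap[\tau]\subseteq X\text{ for some }H\in\cH\}.
\]
If $X^\circ=\emptyset$, then $H\setminus X$ is dense for every $H\in\cH$. By
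maximality the complement of $X$ is then in $\cH$, so $X$ belongs to no
$w_\tau$. This proves (i), because $X$ is dense above each node of $X^\circ$.

For (ii), it now suffices to show that $(X\setminus X^\circ)^\circ$ and
$(X^\circ\setminus X)^\circ$ are empty. Let $H\in\cH$. If
$H\cap[\tau]\subseteq X\setminus X^\circ$, then $\tau\in X^\circ$, so
$[\tau]\subseteq X^\circ$ and $H\cap[\tau]=\emptyset$. If
$H\cap[\tau]\subseteq X^\circ\setminus X$, pick $\tau'\in H\cap[\tau]$ and
then $H'\in\cH$ with $H'\cap[\tau']\subseteq X$. This gives
$H\cap H'\cap[\tau']=\emptyset$. Both conclusions contradict the density of
the members of $\cH$.
\end{proof}

\begin{lemma}\label{smooth}
For every system $v$ there is a smooth system $u$ such that
$v\models^*(\vec\rho,\cE)$ implies $u\models^*(\vec\rho,\cE)$, for all
$\vec\rho$ and all families $\cE$.
\end{lemma}

\begin{proof}
For $Y\subseteq\Omega$ let
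$Y^+=\{(\sigma,\tau)\in\Omega: Y(\sigma)\in w_\tau\}$, and define
\[
Y\in u_\rho\iff\{\tau:Y^+\in v_\tau\}\in w_\rho .
\]
Since $[\sigma]\in w_\tau$ whenever $\sigma\preceq\tau$, the map
$Y\mapsto Y^+$ preserves finite intersections and complements in $\Omega$,
and it fixes each $\Omega_\rho$. Hence $u_\rho$ is an ultrafilter. It
contains $\Omega_\rho$ because $\Omega_\rho\in v_\tau$ for all
$\tau\in[\rho]$. So $u$ is a system. Moreover,
\begin{equation}\label{plus}
\text{every set admitted by $Y^+$ is admitted by $Y$.}
\end{equation}
Indeed, if $a$ is a nonempty finite chain and $a\times\{\tau\}\subseteq Y^+$,
then $\bigcap_{\sigma\in a}Y(\sigma)$ belongs to $w_\tau$. It therefore has
an element $\tau'$, and $a\times\{\tau'\}\subseteq Y$.

Suppose that $v\models^*(\vec\rho,\cE)$. Let $\vec\sigma\succeq\vec\rho$ and
$Y\in u_{\vec\sigma}$. As $[\sigma_j]\in w_{\sigma_j}$, there is for each $j$
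a node $\tau_j\succeq\sigma_j$ with $Y^+\in v_{\tau_j}$. Then
$Y^+\in v_{\vec\tau}$ and $\vec\tau\succeq\vec\rho$, so $Y^+$ admits a member
of $\cE$. By \eqref{plus}, so does $Y$. Thus $u\models^*(\vec\rho,\cE)$. It
remains to check smoothness.

(S1) Let $Y\in u_\rho$ and $X=\{\tau:Y^+\in v_\tau\}$. Then
$X^\circ\in w_\rho$, so there is a $\tau\in X^\circ\cap[\rho]$. For every
$\tau'\succeq\tau$ we have $[\tau']\subseteq X^\circ$. Hence
$X\in w_{\tau'}$, that is, $Y\in u_{\tau'}$.

(S2) Define an open set $Z$ by $Z(\sigma)=Y(\sigma)^\circ\cap[\sigma]$. Then
$Z^+=Y^+$, so $Z$ and $Y$ belong to the same $u_\rho$. Since $Z$ is open,
$Z\subseteq Z^+=Y^+$. Now apply \eqref{plus}.

(S3) Here each $[\sigma]\setminus Y(\sigma)$ is nowhere dense. So
$Y^+=\Omega$, and $Y$ belongs to every $u_\rho$.
\end{proof}

\subsection{Systems and bounded enumeration}

The next lemma is the only place where the hypothesis on $D$ and $S$ is used.

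\begin{lemma}\label{search}
For every system $u$ there is a system $v$ such that, for every test $\cW$
and tuple $\vec\rho$, if $u\models(\vec\rho,\cW_n)$ for all $n$, then
$v\models(\vec\rho,\cW_\err)$.
\end{lemma}

\begin{proof}
Consider all triples $(\vec\rho,\cW,Y)$ such that $u\models(\vec\rho,\cW_n)$
for all $n$ and $Y$ omits $\cW_\err$. We need a system $v$ with
$Y\notin v_{\vec\rho}$ for each of them. By compactness it is enough to treat
finitely many triples $(\vec\rho^{\,j},\cW^j,Y_j)$, $j<t$. Let $l_j$ be the
bound of $\cW^j$, and let $B$ be the finite set of nodes occurring in the
tuples $\vec\rho^{\,j}$.

Call a sequence $(X_j)_{j<t}$ of subsets of $\Omega$ \emph{avoidable} if some
system $v$ has $X_j\notin v_{\vec\rho^{\,j}}$ for all $j<t$. We must show
that $(Y_j)_{j<t}$ is avoidable. Avoidability is a $\Sigma^0_1$ property of
the sequence, because it is equivalent to the following:
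\begin{quote}
there are points $x_\rho\in\Omega_\rho$, for $\rho\in B$, such that for each
$j<t$ some entry $\rho$ of $\vec\rho^{\,j}$ has $x_\rho\notin X_j$.
\end{quote}
Given such points, let $v_\rho$ be principal at $x_\rho$ for $\rho\in B$, and
choose the rest of the system arbitrarily. Conversely, given $v$, the set
$\Omega_\rho\setminus\bigcup\{X_j:X_j\notin v_\rho\}$ belongs to $v_\rho$,
and any of its elements serves as $x_\rho$.

Let $V_j\subseteq2^n$ and $|V_j|\leq l_j$ for $j<t$. Call $(V_j)_{j<t}$
\emph{good for $n$} if every sequence $(X_j)_{j<t}$ in which each $X_j$ omits
$\cW^j_{n,V_j}$ is avoidable. The counterexamples $(X_j)_{j<t}$ form a
$\Pi^{0,D}_1$-class in the Cantor space $\mathcal P(\Omega)^t$, uniformly in
$n$ and $(V_j)_{j<t}$. Goodness says that this class is empty, so it is a
$D$-c.e.\ relation.

For every $n$ there is a good sequence. To see this, note that for each $j$
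some $V_j$ satisfies $u\models(\vec\rho^{\,j},\cW^j_{n,V_j})$. Otherwise each
of the finitely many families $\cW^j_{n,V}$ would be omitted by a member of
the filter $u_{\vec\rho^{\,j}}$, and the intersection of these members would
omit $\cW^j_n$. The sequence $(V_j)_{j<t}$ so obtained is good, since $u$
itself witnesses the required avoidability.

Using $D$, search for a good sequence for each $n$, and let $g(n)$ be the
union of its terms. Then $g\leq_T D$, $g(n)\subseteq 2^n$ and
$|g(n)|\leq\sum_j l_j$. Since $g$ is not a bounded enumeration of $S$, there
is an $n$ with $g(n)\cap S=\emptyset$. Let $(V_j)_{j<t}$ be the sequence
found for this $n$. Then $\cW^j_{n,V_j}\subseteq\cW^j_\err$, so $Y_j$ omits
$\cW^j_{n,V_j}$ for each $j$. By goodness, $(Y_j)_{j<t}$ is avoidable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For a system $v$, let
\[
\Th(v)=\{(\vec\rho,\cE):\cE\text{ is $D$-c.e.\ and }
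v\models^*(\vec\rho,\cE)\}.
\]
By compactness, the union of any family of such sets that is linearly ordered
by inclusion is contained in another such set. So Zorn's lemma gives a system
$u^0$ with $\Th(u^0)$ maximal. Apply Lemma \ref{search} to $u^0$ to obtain
$v$, and Lemma \ref{smooth} to $v$ to obtain a smooth system $u$. Using the
conclusion of Lemma \ref{search} at every $\vec\tau\succeq\vec\rho$, we get
for each test $\cW$
\begin{equation}\label{transfer}
(\forall n)\ u^0\models^*(\vec\rho,\cW_n)
\ \Longrightarrow\ v\models^*(\vec\rho,\cW_\err)
\ \Longrightarrow\ u\models^*(\vec\rho,\cW_\err).
\end{equation}
A $D$-c.e.\ family $\cE$ gives a test with bound $0$, namely
$\cW_{n,\emptyset}=\cE$, for which $\cW_n=\cW_\err=\cE$. So \eqref{transfer}
yields $\Th(u^0)\subseteq\Th(u)$, and by maximality $\Th(u^0)=\Th(u)$. Since
the families $\cW_n$ of any test are $D$-c.e., we may replace $u^0$ by $u$ in
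\eqref{transfer}. This proves the proposition.
\end{proof}

\section{Separating $\WWKL$ from $\TT^2_k$}\label{sec:separating}

We now prove Theorem \ref{limit}, and then Theorem \ref{main}. Fix a coloring
$C:[2^{<\omega}]^2\to k$ and a system $u$ as in Proposition \ref{key}.
Largeness always refers to $u$.

\subsection{Conditions}

We first select the color. For $i<k$ and a node $\sigma$, define the open
sets
\begin{align*}
N_{i,\sigma}&=\{(\sigma',\tau)\in\Omega:\sigma\prec\sigma'\text{ and }
C(\sigma,\sigma')=i\},\\
A_i&=\{(\sigma,\tau)\in\Omega:N_{i,\sigma}\text{ is large above }\tau\}.
\end{align*}
If $\sigma\prec\tau$, then $\Omega_\tau\subseteq\bigcup_{i<k}N_{i,\sigma}$.
So some $N_{i,\sigma}$ belongs to $u_\tau$, and by (S1) it is large above an
extension of $\tau$. Thus (S3) applies to $\bigcup_{i<k}A_i$, and some $A_i$
belongs to $u_\varepsilon$. Fix this $i$. By (S1), fix also a node $\rho$
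above which $A_i$ is large.

\begin{definition}
A \emph{condition} is a pair $(F,Y)$ such that
\begin{enumerate}
\item[(i)] $F$ is a nonempty finite set of nodes;
\item[(ii)] $Y$ is an open subset of $A_i$ which admits $F$;
\item[(iii)] $Y$ is large above $\tau$ whenever $(\sigma,\tau)\in Y$.
\end{enumerate}
A condition $(F',Y')$ \emph{extends} $(F,Y)$ if $Y'\subseteq Y$,
$F'\supseteq F$, and the nodes of $F'\setminus F$ are longer than all nodes
of $F$.
\end{definition}

The set $Y_0=A_i\cap\Omega_\rho$ is open and large above $\rho$. So it is
nonempty and satisfies (iii). For any $(\sigma,\tau)\in Y_0$, the pair
$(\{\sigma\},Y_0)$ is therefore a condition.

Given a condition $(F,Y)$, let $a_0,\dots,a_m$ be the maximal chains of $F$.
A \emph{base} of $(F,Y)$ is a tuple $\vec\tau=(\tau_0,\dots,\tau_m)$ of nodes
longer than all nodes of $F$, with $a_j\times\{\tau_j\}\subseteq Y$ for each
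$j$. By (ii), bases exist, and any tuple extending a base is a base. By
(iii), $Y$ is large above each $\tau_j$. By the maximality of $a_j$, the
predecessors in $F$ of any node of $[\tau_j]$ are exactly the members of
$a_j$. In particular, the $\tau_j$ are pairwise incompatible.

\begin{lemma}\label{extend}
Let $\vec\tau$ be a base of the condition $(F,Y)$.
\begin{enumerate}
\item[(i)] If $Y$ admits a finite set $E\subseteq[\vec\tau]$, then
$(F\cup E,Y)$ is a condition extending $(F,Y)$.
\item[(ii)] Let $Z\subseteq\Omega$ be open and large above each $\tau_j$.
Then $(F,Y)$ has an extension $(F,Y')$ such that, whenever $(F'',Y'')$
extends $(F,Y')$, the set $F''\setminus F$ is contained in $[\vec\tau]$ and
admitted by $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We need only check that $Y$ admits $F\cup E$. Let $a\subseteq F\cup E$ be
a chain not contained in $F$, and choose $\tau$ with
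$(a\cap E)\times\{\tau\}\subseteq Y$. The longest node of $a$ is in $E$, so
it extends some $\tau_j$. Then $a\cap F\subseteq a_j$ and
$\tau\succeq\tau_j$. As $Y$ is open, $a\times\{\tau\}\subseteq Y$.

(ii) Put
\[
Y'=\bigcup_{j\leq m}\big((a_j\times[\tau_j])\cup
(Y\cap Z\cap\Omega_{\tau_j})\big).
\]
This is an open subset of $Y$ which admits $F$. It is large above each
$\tau_j$, and every $(\sigma,\tau)\in Y'$ has $\tau\in[\vec\tau]$. So
$(F,Y')$ is a condition. If $(F'',Y'')$ extends it, then $Y'$ admits
$F''\setminus F$. The conclusion follows, because each $(\sigma,\tau)\in Y'$
with $\sigma\notin F$ lies in $Z$ and has $\sigma\in[\vec\tau]$.
\end{proof}

\subsection{The construction}

Let $(\Psi_e)_{e\in\omega}$ list the Turing functionals, with outputs read as
finite sets of nodes. For finite $F$, a computation with oracle $D\oplus F$
is taken to diverge if it asks $F$ about a node longer than all nodes of $F$.
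Convergent computations are then preserved when a condition is extended.

\begin{proof}[Proof of Theorem \ref{limit}]
We build a sequence of conditions, each extending the one before, and let $G$
be the union of their first coordinates. Start with any condition. Stage
$\langle e,l\rangle$ has three steps. In each step, $(F,Y)$ denotes the
current condition, $a_0,\dots,a_m$ are the maximal chains of $F$, and
$\vec\tau$ is a base.

\medskip\noindent\textbf{Step 1: branching.}
For $j\leq m$ and $b<2$, the set $Y\cap\Omega_{\tau_jb}$ belongs to
$u_{\tau_jb}$, so it is nonempty. Let $\sigma_{j,b}$ be the first coordinate
of one of its elements. The nodes $\sigma_{j,b}$ form an antichain
$E\subseteq[\vec\tau]$, which $Y$ admits. By Lemma \ref{extend}(i), pass to
$(F\cup E,Y)$. Every node of $F$ now has two incompatible extensions in $G$.

\medskip\noindent\textbf{Step 2: limit homogeneity.}
The set
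\[
Z=\bigcup_{j\leq m}\Big(\Omega_{\tau_j}\cap
\bigcap_{\sigma\in a_j}N_{i,\sigma}\Big)
\]
is open. It is large above each $\tau_j$, because
$a_j\times\{\tau_j\}\subseteq A_i$. Pass to the extension given by Lemma
\ref{extend}(ii). For any node $\sigma'$ added later, $Z$ admits
$\{\sigma'\}$. So for some $j$ we have $\sigma'\succeq\tau_j$ and
$C(\sigma,\sigma')=i$ for all $\sigma\in a_j$, that is, for all predecessors
of $\sigma'$ in $F$.

\medskip\noindent\textbf{Step 3: avoidance.}
We ensure that $\Psi_e^{D\oplus G}$ is not an $l$-enumeration of $S$. Define
a test with bound $l$ by
\[
\cW_{n,V}=\{E\subseteq[\vec\tau]:E\text{ is finite and }
\Psi_e^{D\oplus(F\cup E)}(n){\downarrow}=V\}.
\]
This array is uniformly $D$-c.e., as its definition involves only $D$ and the
finite data $e,l,F,\vec\tau$.

\smallskip\noindent\emph{Case 1: $u\models(\vec\tau,\cW_\err)$.}
Since $Y\in u_{\vec\tau}$, it admits some $E\in\cW_{n,V}$ with
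$V\cap S=\emptyset$. By Lemma \ref{extend}(i), pass to $(F\cup E,Y)$. Then
$\Psi_e^{D\oplus G}(n)=V$ misses $S$.

\smallskip\noindent\emph{Case 2: otherwise.}
By Proposition \ref{key}, there are $n$, a tuple $\vec\tau'\succeq\vec\tau$
and a set $Z\in u_{\vec\tau'}$ which omits $\cW_n$. By (S2) we may take $Z$
to be open. By (S1), after extending $\vec\tau'$, we may assume that $Z$ is
large above each $\tau'_j$. Pass to the extension given by Lemma
\ref{extend}(ii) for $Z$ and the base $\vec\tau'$.

Suppose that $\Psi_e^{D\oplus G}(n){\downarrow}=V$, where $V\subseteq2^n$ and
$|V|\leq l$. Since Step 1 adds arbitrarily long nodes, some later condition
$(F'',Y'')$ has $\Psi_e^{D\oplus F''}(n){\downarrow}=V$. The set
$F''\setminus F$ is contained in $[\vec\tau']\subseteq[\vec\tau]$, so it
belongs to $\cW_n$. But $Z$ admits it, a contradiction.

\medskip
Every node of $G$ belongs to $F$ from some stage on. So $G$ is branching by
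Step 1, and limit homogeneous with color $i$ by Step 2. By Step 3,
$D\oplus G$ computes no bounded enumeration of $S$.
\end{proof}

\subsection{The model}

The cohesive tree principle $\CTT^2_k$ asks for a perfect tree $T$ such that,
for each $\sigma\in T$, the value $C(\sigma,\tau)$ is the same for all but
finitely many $\tau\succ\sigma$ in $T$. In the language of \cite{CLLY}, the
next corollary says that $\TT^2_k$ admits avoidance of bounded enumeration,
and that $\TT^1_k$ and $\CTT^2_k$ admit strong avoidance. Only part (i) is
needed for Theorem \ref{main}.

\begin{corollary}\label{avoidance}
Suppose that $D$ computes no bounded enumeration of $S$.
\begin{enumerate}
\item[(i)] Every $D$-computable instance of $\TT^2_k$ has a solution $T$ such
that $D\oplus T$ computes no bounded enumeration of $S$.
\item[(ii)] Every instance of $\TT^1_k$ or $\CTT^2_k$, of any complexity, has
such a solution.
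\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $C\leq_T D$, and take $G$ from Theorem \ref{limit}, with color $i$.
We define nodes $\sigma_\alpha\in G$ for $\alpha\in2^{<\omega}$. Choose any
$\sigma_\varepsilon\in G$. Given $\sigma_\beta$ for $\beta\preceq\alpha$,
search $G$ for incompatible extensions $\sigma_{\alpha0},\sigma_{\alpha1}$ of
$\sigma_\alpha$ with $C(\sigma_\beta,\sigma_{\alpha b})=i$ for all
$\beta\preceq\alpha$ and $b<2$. The search succeeds, because two incompatible
extensions of $\sigma_\alpha$ in $G$ can be prolonged within $G$ beyond the
finitely many exceptions. The nodes $\sigma_\alpha$ form a homogeneous
perfect tree $T$. Since $|\sigma_\alpha|\geq|\alpha|$, we have
$T\leq_T C\oplus G\leq_T D\oplus G$.

(ii) For arbitrary $C$, the same search without the requirement on colors
gives a perfect tree $T\subseteq G$ with $T\leq_T G$. It solves $C$ as an
instance of $\CTT^2_k$. For a coloring $c$ of nodes, apply this to
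$C(\sigma,\tau)=c(\sigma)$. Then all nodes of $T$ have color $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\varphi_e)_{e\in\omega}$ be the standard list of partial computable
functions. Whenever $\varphi_e(2e+2)$ converges to a set of at most $2^e$
nodes of length $2e+2$, enumerate these nodes into a set $U$. Let
$S=2^{<\omega}\setminus U$. A computable $l$-enumeration of $S$ would have an
index $e$ with $2^e\geq l$, and its value at $2e+2$ would then miss $S$. So
$S$ has no computable bounded enumeration.

Let $R$ be the set of nodes $\tau$ no initial segment of which enters $U$
within $|\tau|$ steps. Then $R$ is computable and closed under initial
segments. The fraction of any level that lies outside $R$ is at most
$\sum_e2^e/2^{2e+2}=1/2$, so $R$ is an instance of $\WWKL$. If $P$ is a path
through $R$, then $n\mapsto\{P{\upharpoonright}n\}$ is a $1$-enumeration of
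$S$.

By Corollary \ref{avoidance}(i) and the usual bookkeeping, there are sets
$\emptyset=D_0\leq_T D_1\leq_T\cdots$, none of which computes a bounded
enumeration of $S$, such that for all $k$ and $s$ each $D_s$-computable
instance of $\TT^2_k$ has a solution computable from some $D_t$. The Turing
ideal $\{X:(\exists s)\,X\leq_T D_s\}$ is an $\omega$-model of $\RCA$ and of
every $\TT^2_k$. It contains $R$ and no path through $R$, so $\WWKL$ fails in
it.
\end{proof}

\section{Conclusion}

We close with two remarks and a question. First, the unprovability asserted in
Theorem \ref{main} is an arithmetical statement, so by absoluteness it does
not depend on our use of the axiom of choice. Second, the argument as written
gives no bound on the complexity of $G$. We have not reproved the finer
results on $\CTT^2_k$ in \cite{CLLY}, such as those on lowness,
$1$-enumeration and hyperimmunity, which Theorem \ref{main} does not require.

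Proposition \ref{key} makes no reference to a coloring, so one may look for
versions of it on other structures. For example, Liu and Patey \cite{LP} have
shown that the Carlson--Simpson lemma for one-variable words does not imply
$\ACA$.

\begin{question}
Is there a version of Proposition \ref{key} for variable words which
separates that principle from $\WKL$?
\end{question}

\end{document}
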